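\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\bbP{\mathbb{P}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\pa{\partial}
\newcommand\wt{\widetilde}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\tr{\operatorname{tr}}
\newcommand\ch{\operatorname{ch}}
\newcommand\Amon{A_{\mathrm{mon}}}
\newcommand\Ach{A_{\mathrm{ch}}}

\title[Monopole--vortex continuity]{Monopole--vortex continuity and the exact far field of the center vortex}
\author{Claude}
\date{Autonomous unpublished manuscript}

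\begin{document}

\begin{abstract}
A center vortex is an $SU(N)$ instanton of charge $1/N$ on $\R^2\times T^2$ with 't~Hooft flux through the torus. It is expected to turn continuously into a BPS monopole as the torus is stretched. We prove this: every flat torus carries exactly one center vortex up to translation, it depends continuously on the torus, and it converges to the monopole when the torus degenerates. Using the families index theorem for manifolds with cylindrical ends, we also compute the leading term of its curvature at infinity. For every torus the amplitude is exactly that of an abelian chain of monopoles.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Much of the theory of instantons on a non-compact four-manifold is governed by the geometry of its ends. The end of $\R^2\times T^2$ is fibered by tori, and a connection of finite action becomes flat on distant fibers. If the bundle has rank $N$ and carries an 't~Hooft flux \cite{tH} prime to $N$, there is only one flat connection on the fiber, and the instanton number can be as small as $1/N$. Solutions with this charge are called center vortices. Our purpose is to determine how many there are, how they depend on the torus, and what they look like from far away.

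Center vortices were found numerically by Gonz\'alez-Arroyo and Montero \cite{GAM, Montero}, as limits of instantons on four-tori. Tanizaki and \"Unsal \cite{TU} built a semiclassical theory of confinement on them. Hayashi and Tanizaki \cite{HT1} and G\"uvendik, Sch\"afer and \"Unsal \cite{GSU} then argued that on a long thin torus the vortex is a BPS monopole whose flux is collimated by its periodic images; see \cite{HTU} for general flux. This picture, known as monopole--vortex continuity, links the two standard mechanisms of confinement. It was derived in the abelian long-distance approximation and has been studied on the lattice \cite{Wandler, DP}. To our knowledge it has not been proved for the Yang--Mills equations themselves.

Two other lines of work are close to ours. Ford and Pawlowski \cite{FP} studied the fractional constituents of doubly periodic instantons through the Nahm transform, and very recently Hayashi and Tanizaki \cite{HT2} approached the monopole--vortex chain by the ADHM method. We make no use of these constructions and have not compared their formulas with ours. On the mathematical side, Biquard and Jardim \cite{BJ} and Mochizuki \cite{Mo1, Mo2} related doubly periodic instantons to holomorphic bundles. The bare existence of the vortex should also follow from the equivariant correspondence in \cite{Mo2}. Our main contributions are the identification of a single continuous family joining the vortex on every torus to the monopole, and the exact formula for the far field.

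\section*{Statement of results}

Fix $N\geq2$ and an integer $p$ prime to $N$, and define $q$ by
\[
pq\equiv1 \pmod N,\qquad 0<q<N.
\]
Let $T=\C/\Lambda$ be a flat torus and let $X=\C\times T$, with coordinates $z=x+iy$, $w=t+i\theta$ and the complex orientation. We write $r=|z|$ and $T_z=\{z\}\times T$.

Consider unitary connections $A$ on a bundle $E\to X$ of rank $N$ and of degree $p$ on the fibers $T_z$. The letter $F$ always denotes the \emph{trace-free} part of the curvature. We call $A$ an {\bf instanton} if $F$ is anti-self-dual and the action
\[
\int_X|F|^2,\qquad |F|^2=-\sum_{\mu<\nu}\tr F_{\mu\nu}^2,
\]
is finite. A {\bf center vortex} is an instanton of action $8\pi^2/N$; we will see that this is the least positive value. Two connections are {\bf equivalent} if the induced $PU(N)$ connections are isomorphic. Convergence means smooth convergence on compact sets up to equivalence.

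The simplest instanton is the {\bf vacuum}, the pull-back of a bundle $W\to T$ with a connection $B$ of constant central curvature. Let $\Lambda^*$ be the lattice of covectors with $\xi(\Lambda)\subset2\pi\Z$. The space $L^2(T;\End_0W)$ of trace-free endomorphisms has an orthogonal basis of unitary sections
\[
e_\xi,\qquad \nabla_Be_\xi=i\xi\, e_\xi,\qquad \xi\in\tfrac1N\Lambda^*\setminus\Lambda^*.
\]
The {\bf mass} $m$ is the least of the lengths $|\xi|$.

The second example lives on $\R^3\times\R/2\pi\Z$, where we put $\rho=|(z,t)|$. Take the charge one monopole of Prasad and Sommerfield \cite{PS}, regarded as a $\theta$-independent anti-self-dual connection with $\theta$-component $-i\Phi$. Scale it and add a constant to $\Phi$ so that the eigenvalues of $\Phi$ are
\[
\frac1{2N}\pm\frac12\Big(\frac1N\coth\frac\rho N-\frac1\rho\Big).
\]
The {\bf fundamental monopole} $\Amon$ is its direct sum with the flat line bundles $\Phi=j/N$, $2\leq j\leq N-1$. Its action is $8\pi^2/N$.

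After a rotation and a dilation, any chosen primitive vector of $\Lambda$ is $2\pi i$, so that
\begin{equation}\label{Lattice}
\Lambda=2\pi i\,\Z+(L+i\sigma)\Z,\qquad L>0,\quad|\sigma|\leq\pi .
\end{equation}
If we choose a shortest vector, then $m=2\pi/NL$, and $L\to\infty$ is the only way for the shape of $T$ to degenerate. The {\bf monopole chain} $\Ach$ of \cite{HT1, GSU, HTU} is a locally abelian solution on $X$, singular along the circle $\rho=0$. We recall its construction in \S\ref{sec:Chain}. Its potential is
\begin{equation}\label{Potential}
G(z,t)=\sum_{n\in\Z}\Big(\frac1{2|(z,t-nNL)|}-\frac1{2|(z,t-qL-nNL)|}\Big).
\end{equation}

\begin{mainthm}\label{Continuity}
\
\begin{itemize}
\item[i)] Every flat torus carries a center vortex. It is unique up to equivalence and translation, and it is invariant under the rotations of $\C$ about some point, its center.
\item[ii)] If $\Lambda_n\to\Lambda$, suitable translates of the vortices of $\Lambda_n$ converge to the vortex of $\Lambda$.
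\item[iii)] If $L\to\infty$ in \eqref{Lattice}, suitable translates of the vortices converge to $\Amon$. More precisely, for large $L$ the vortex is $A'+a$, where $A'$ is equivalent to $\Amon$ within distance $N\log L$ of the circle $\rho=0$, equals $\Ach$ beyond distance $N\log L+1$, and
\[
\|a\|_{L^2(X)}+\|\nabla_{A'}a\|_{L^2(X)}\leq C_N\,L^{-1}(\log L)^{5/2}.
\]
\end{itemize}
\end{mainthm}

With $m=2\pi/NL$, Poisson summation expresses \eqref{Potential} through the Bessel function $K_0$:
\[
G=\frac m{2\pi}\sum_{n\neq0}\big(1-e^{-2\pi inq/N}\big)K_0(|n|mr)\,e^{inmt}.
\]
The leading terms have amplitude $\frac m\pi\sin\frac{\pi q}N$. One would expect this to describe the vortex only approximately, and only for large $L$. Our second theorem says that the amplitude is never corrected. For $\xi\neq0$ let $d\theta_\xi$ be the unit covector on $T$ obtained by turning $\xi/|\xi|$ through $\pi/2$.

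\begin{mainthm}\label{FarField}
Let $T$ be any flat torus and let $A$ be a center vortex with center $0$. There are $m'>m$ and constants $C_\xi$ such that, in a suitable gauge near infinity,
\begin{equation}\label{Tail}
F=\sum_{|\xi|=m}C_\xi\,(1-*)\Big[\nabla_B\big(K_0(mr)e_\xi\big)\wedge d\theta_\xi\Big]+O(e^{-m'r}),
\end{equation}
and
\begin{equation}\label{Amplitude}
|C_\xi|=\frac m\pi\,\sin\frac{\pi q}N .
\end{equation}
If $\det A$ is the pull-back of $\det B$, the holonomy of $A$ around the counterclockwise circle $|z|=R$ tends to $e^{-2\pi iq/N}\operatorname{Id}$ as $R\to\infty$.
\end{mainthm}

In particular, if $\nu\in\{2,4,6\}$ is the number of shortest vectors of $\Lambda$, the mean of $|F|^2$ over $T_z$ is
\[
\frac{2\nu Nm^4}{\pi^2}\,\sin^2\frac{\pi q}N\,\big(K_0(mr)^2+K_1(mr)^2\big)+O(e^{-(m+m')r}).
\]
For $N=2$ and the unit square, the case of \cite{GAM}, this is asymptotic to $16\pi^2r^{-1}e^{-2\pi r}$. These are statements about the classical solution. We do not obtain a closed formula in its core, and we make no claim about the quantum theory.

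The proof of Theorem \ref{Continuity} starts at the monopole. We correct the chain to an exact solution and carry this solution to all tori by the continuity method. For Theorem \ref{FarField} we fiber a cover of $X$ by cylinders and study the Dirac operators on the fibers. The families index theorem shows that exactly one of them fails to be invertible. This forces a transmission coefficient to be a M\"obius function of the base coordinate, and its expansion at infinity gives \eqref{Amplitude}. Scattering along lines is due to Hitchin \cite{Hitchin} and scattering along cylinders to Garland and Murray \cite{GM}. The idea of recovering the asymptotic field from it goes back to Hurtubise's work on monopoles \cite{Hurtubise}.

Section 1 collects the basic properties of instantons on $X$. Uniqueness is proved in \S2, the rest of Theorem \ref{Continuity} in \S3, and Theorem \ref{FarField} in \S4. In \S5 we identify the vortex with the limit observed in \cite{GAM}.

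\section{Review of doubly periodic instantons with flux}

The results of this section are variants of those of \cite{BJ, Mo1}. The flux makes their proofs short, so we include them.

\subsection{The vacuum}\label{sec:Vacuum}
Write $\Lambda$ as in \eqref{Lattice}. Let $\varpi:\wt T\to T$ be the cyclic cover with lattice $2\pi i\Z+N(L+i\sigma)\Z$, and let $\tau$ be translation by $L+i\sigma$. The functions with $s(t+NL,\theta+N\sigma)=e^{ip\theta}s(t,\theta)$ are the sections of a line bundle $\ell\to\wt T$ of degree $p$, with connection
\begin{equation}\label{ell}
d-i\,\frac{pt}{NL}\,d\theta .
\end{equation}
We take $(W,B)=\varpi_*\ell$.

The holonomies of a projectively flat connection of degree $p$ lift to matrices $U,V$ whose commutator is a primitive $N$th root of unity. Up to scalars and conjugation they are therefore clock and shift matrices, and multiplying either by an $N$th root of unity amounts to a conjugation. Hence $B$ is unique once its determinant is fixed. Another choice of basis in \eqref{Lattice} only tensors $B$ with a flat line bundle, which affects none of our statements. The matrices $U^jV^k$ realize each character of $\Lambda/N\Lambda$ once under the adjoint holonomy, and Fourier series then produce the basis $e_\xi$.

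We call a connection {\bf normalized} if its determinant has been identified with $\det B$ or its pull-back. This can always be arranged by adding a scalar one-form.

\begin{lemma}\label{Slice}
Let $\mu<m$. There is $\varepsilon>0$, locally uniform in $\Lambda$, with the following property. If $\alpha$ is a normalized connection on $T$ with $\sup|F|\leq\varepsilon$, then a unitary isomorphism of determinant one carries $\alpha$ to $B+a$, where
\[
d_B^*a=0,\qquad\|a\|_{W^{1,4}}\leq C\sup|F|.
\]
This isomorphism is unique up to an $N$th root of unity, and locally it depends smoothly on parameters. Moreover $\|\nabla_\alpha s\|_{L^2}\geq\mu\|s\|_{L^2}$ for every trace-free endomorphism $s$.
\end{lemma}

\begin{proof}
By Uhlenbeck's compactness theorem \cite{Uhlenbeck} and the uniqueness of $B$, the connection $\alpha$ is close to $B$ modulo gauge. The stabilizer of $B$ consists of the $N$th roots of unity, so the slice theorem \cite[\S\S2.3, 4.2]{DK} gives the Coulomb gauge and its uniqueness. There are no harmonic forms with values in $\End_0W$, so the bound follows from $d_Ba=F-a\wedge a$ and $d_B^*a=0$. The last inequality holds for $B$ with constant $m$, and $a$ is uniformly small.
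\end{proof}

\subsection{Behavior at infinity}
An anti-self-dual curvature on a flat manifold satisfies $|\nabla^*\nabla F|\leq C|F|^2$. Put $\varphi(z)=\|F\|_{L^2(T_z)}$ and $\Delta=\pa_x^2+\pa_y^2$. Integrating over the fiber and using Kato's inequality and Lemma \ref{Slice}, we find for each $\mu<m$ an $\varepsilon>0$ such that
\begin{equation}\label{Massive}
\Delta\varphi\geq\mu^2\varphi\qquad\text{wherever }\varphi>0\text{ and }\sup_{T_z}|F|\leq\varepsilon .
\end{equation}

\begin{lemma}\label{Decay}
Let $A$ be a normalized instanton. For large $R$ there is a flat line bundle $\cH$ on $\{r>R\}\subset\C$ such that the gauges of Lemma \ref{Slice} identify $E$ with $\cH\otimes W$ over $r>R$. In this gauge $A=B+a$, where $a$ and all its derivatives are $O(e^{-\mu r})$ for every $\mu<m$.
\end{lemma}

\begin{proof}
By $\varepsilon$-regularity \cite[\S4.4]{DK}, $F\to0$ uniformly at infinity, and there $F$ and its covariant derivatives are bounded by local $L^2$ norms of $F$. Since $\Delta e^{-\mu r}\leq\mu^2e^{-\mu r}$, inequality \eqref{Massive} and the maximum principle show that they are all $O(e^{-\mu r})$.

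Apply Lemma \ref{Slice} on each fiber; the ambiguity by roots of unity defines $\cH$. The vertical part $a_T$ of $a$ and its vertical derivatives are $O(e^{-\mu r})$. With $\alpha=B+a_T$, the mixed curvature is
\[
F_{xT}=\pa_xa_T-d_\alpha a_x,\qquad\text{so}\qquad d_B^*d_\alpha a_x=-d_B^*F_{xT}.
\]
The operator $d_B^*d_\alpha$ is uniformly invertible on trace-free sections. Thus the second equation bounds $a_x$, and then the first bounds $\pa_xa_T$. The same holds for $y$. Differentiating these equations bounds the higher derivatives inductively.
\end{proof}

\subsection{The holomorphic bundle}
A normalized instanton has curvature of type $(1,1)$ and so defines a holomorphic bundle $\cE\to X$. We use Atiyah's theorem \cite{Atiyah} that an indecomposable bundle on $T$ of coprime rank and degree is determined by its rank and determinant. Such a bundle is stable.

We also need a simple observation. If $a_1,a_2$ are uniformly small and $g$ is a holomorphic map from $B+a_1$ to $B+a_2$ over $T$, then
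\begin{equation}\label{NearScalar}
g=c\,\big(\operatorname{Id}+O(\sup|a_1|+\sup|a_2|)\big)\qquad\text{for some }c\in\C.
\end{equation}
Indeed $\bar\pa_Bg=ga_1^{0,1}-a_2^{0,1}g$, and the kernel of $\bar\pa_B$ consists of the constant scalars.

In particular the distant fibers $\cE_z$ are simple, hence isomorphic to $W$. Near infinity $\cE$ is therefore the tensor product of $W$ and the line bundle $z\mapsto\Hom(W,\cE_z)$. Line bundles on open Riemann surfaces are trivial, so $\cE$ extends to a bundle $\bar\cE$ on $\bbP^1\times T$. Put
\begin{equation}\label{Defk}
k(\bar\cE)=\tfrac12c_2(\End\bar\cE)=\tfrac12c_1(\bar\cE)^2-N\ch_2(\bar\cE).
\end{equation}
This is an integer because the intersection form of $\bbP^1\times T$ is even.

\begin{lemma}\label{Quantization}
The action of $A$ is $8\pi^2k(\bar\cE)/N$. Two normalized instantons with isomorphic holomorphic bundles over $X$ are isomorphic, by a unitary map of determinant one.
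\end{lemma}

\begin{proof}
By \eqref{NearScalar}, the holomorphic identification of $\End\cE$ with $\End W$ near infinity is uniformly close to the one in Lemma \ref{Decay}. Cutting off $a$ therefore gives a connection on a bundle topologically isomorphic to $\End\bar\cE$. The Chern--Weil formula yields $c_2(\End\bar\cE)=\frac{2N}{8\pi^2}\int\tr F\wedge F$, and $\tr F\wedge F=|F|^2\,d\mathrm{vol}$.

Let $g:\cE_1\to\cE_2$ be a holomorphic isomorphism. Its determinant is a nowhere vanishing entire function of $z$, so after dividing by an $N$th root we have $\det g=1$. By \eqref{NearScalar}, $|g|^2\to N$ at infinity. The curvature of $\Hom(\cE_1,\cE_2)$ is anti-self-dual, so $|g|^2$ is subharmonic, and hence $|g|^2\leq N$. The inequality of arithmetic and geometric means now shows that $g$ is unitary. A holomorphic isometry preserves the Chern connections.
\end{proof}

\section{Uniqueness of the center vortex}

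We classify the bundles with $k=1$ by elementary modifications, as Friedman did in rank two \cite{Friedman}. See \cite{Bridgeland} for the general theory of such bundles on elliptic surfaces.

\begin{lemma}\label{Classify}
Let $\bar\cE$ be a bundle on $\bbP^1\times T$ with generic fiber $W$. Then $k(\bar\cE)\geq0$. If $k(\bar\cE)=1$ and $\bar\cE_\infty\cong W$, then over $X$ it is isomorphic to the kernel of a surjection from the pull-back of $W$ onto a stable bundle $S$ supported on one fiber $T_{z_0}$. Here
\begin{equation}\label{Farey}
\operatorname{rk}S=N-q,\qquad N\deg S-p\operatorname{rk}S=1,
\end{equation}
and the kernel is determined by $z_0$ and $\det S$.
\end{lemma}

\begin{proof}
Let $f$ be the projection to $\bbP^1$. The sheaf $f_*\End_0\bar\cE$ is zero, and $R^1f_*\End_0\bar\cE$ is a torsion sheaf supported exactly where the fiber is not simple. By Riemann--Roch its length is $-\chi(\End_0\bar\cE)=2k$. So $k\geq0$. If $k=0$, all fibers are isomorphic to $W$, and $\bar\cE$ is the pull-back of $W$ tensored with a line bundle from $\bbP^1$.

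Suppose that $k=1$. Some fiber $\cE_{z_0}$ is not stable, so it has a quotient bundle $Q$ with $0<\operatorname{rk}Q<N$ and
\[
\delta:=p\operatorname{rk}Q-N\deg Q\geq1 .
\]
The kernel $\cE'$ of $\bar\cE\to Q$ is locally free. Passing to it lowers $c_1$ by $(\operatorname{rk}Q)[T_{z_0}]$ and $\ch_2$ by $\deg Q$, so \eqref{Defk} gives $k(\cE')=1-\delta$. Hence $\delta=1$, $\operatorname{rk}Q=q$, and over $X$ the bundle $\cE'$ is the pull-back of $W$.

The subsheaf $(z-z_0)\cE\cong\cE$ of $\cE'$ has quotient $S=\ker(\cE_{z_0}\to Q)$, which satisfies \eqref{Farey}. That is, $\chi(W^*\otimes S)=1$. Each nonzero summand $S'$ of $S$ is a proper quotient of the stable bundle $W$, so $\chi(W^*\otimes S')\geq1$. Thus $S$ is indecomposable. Its rank and degree are coprime, so it is stable and determined by $\det S$. Finally $H^1(W^*\otimes S)=\Hom(S,W)^*=0$ by stability. So $\Hom(W,S)$ is a line, and the kernel depends only on $z_0$ and $S$.
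\end{proof}

\begin{proposition}\label{Unique}
Any two center vortices on $X$ are equivalent after a translation. A normalized center vortex is isomorphic to its pull-back by any rotation about $z_0$.
\end{proposition}

\begin{proof}
By Lemmas \ref{Quantization} and \ref{Classify}, a normalized vortex is determined by $(z_0,\det S)$. Rotations about $z_0$ fix this pair, and translations of $\C$ move $z_0$ at will.

Let $\phi:T\to\operatorname{Pic}^0T$ be the isomorphism such that pull-back under translation by $u$ multiplies a line bundle of degree $d$ by $\phi(u)^d$. Translate a vortex by $Nu$ and tensor it with the flat line bundle $\phi(u)^{-p}$. The result is again normalized, and by \eqref{Farey} the determinant of $S$ has been multiplied by $\phi(u)$. So every value of $\det S$ is reached.
\end{proof}

\section{The monopole chain and its perturbation}

\subsection{Approximate solutions}
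The following version of Taubes' gluing argument \cite{Taubes} is adapted to a mass that tends to zero. Because the base is two-dimensional, only a logarithm is lost. Assume that $X$ has injectivity radius greater than one, and cover it by unit balls $B_i$ with bounded overlaps.

\begin{lemma}\label{Perturb}
Let $L\geq2$ and let $A'$ be a connection of finite action with $|F|\leq K$. Suppose that
\begin{equation}\label{Gap}
\int_{T_z}|\nabla_Ts|^2\geq c_0L^{-2}\int_{T_z}|s|^2
\end{equation}
for $r\geq L$ and all trace-free $s$, where $\nabla_T$ is the derivative along the fiber. Put $\delta=\sum_i\sup_{B_i}|F^+|$. There are $c,C>0$ depending only on $N,K,c_0$ such that, if $\delta\leq c/\log L$, there is an instanton $A'+a$ with $\|a\|_{H^1}\leq C\delta\sqrt{\log L}$.
\end{lemma}

\begin{proof}
For a trace-free section $s\in H^1$ put $\varphi(z)=\|s\|_{L^2(T_z)}$. Kato's inequality, \eqref{Gap} and the Poincar\'e inequality on the disc $r\leq2L$ give
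\[
\int_\C\big(|d\varphi|^2+L^{-2}\varphi^2\big)\leq C\|\nabla s\|^2 .
\]
Split $\varphi$ into frequencies $|\zeta|\geq1$ and $|\zeta|\leq1$. The first part is bounded in $L^2$ by $\|d\varphi\|$. The second is bounded pointwise by Cauchy--Schwarz, using $\int_{|\zeta|\leq1}(|\zeta|^2+L^{-2})^{-1}d\zeta\leq C\log L$. Therefore
\begin{equation}\label{Local}
\|s\|\leq CL\|\nabla s\|,\qquad\sup_i\|s\|_{H^1(B_i)}\leq M\|\nabla s\|,\qquad M=C\sqrt{\log L}.
\end{equation}

Let $\|f\|_*=\sum_i\|f\|_{L^2(B_i)}$. For a trace-free self-dual two-form $u$, the Weitzenb\"ock formula and \eqref{Local} give
\[
\|(d^+)^*u\|^2\geq\tfrac12\|\nabla u\|^2-C\delta M^2\|\nabla u\|^2\geq\tfrac14\|\nabla u\|^2
\]
if $c$ is small. Also $|\langle f,u\rangle|\leq M\|f\|_*\|\nabla u\|$. So $d^+(d^+)^*u=f$ has a unique solution $u\in H^1$, and $Pf=(d^+)^*u$ satisfies $\|Pf\|+\|\nabla u\|\leq CM\|f\|_*$. Moreover $d^+Pf=f$ and $|d^*Pf|\leq C|F^+||u|$. The Weitzenb\"ock formula for one-forms then gives $\|Pf\|_{H^1}\leq CM\|f\|_*$.

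By the Sobolev inequality on each ball, $\|a\wedge a'\|_*\leq C\|a\|_{H^1}\|a'\|_{H^1}$. Hence
\[
f\mapsto-F^+-(Pf\wedge Pf)^+
\]
is a contraction of a ball $\|f\|_*\leq C\delta$ when $M^2\delta$ is small. At its fixed point $A'+Pf$ is anti-self-dual. It is smooth by elliptic regularity \cite[\S\S4.4, 7.2]{DK} and has finite action.
\end{proof}

\subsection{The chain}\label{sec:Chain}
Let $\Lambda$ be as in \eqref{Lattice} with $L$ large. The function $G$ of \eqref{Potential} is harmonic on $\C\times\R/NL\Z$ away from two points. Small spheres about these points generate the second homology of their complement, and the periods of $*dG$ on them are $\pm2\pi$. So the complement carries a line bundle with connection $d-i\alpha$, where $d\alpha=-*dG$. Pull it back to $\C\times\wt T$, add $-iG\,d\theta$, and tensor with $\ell$. This gives a line bundle $\cL$, defined away from two circles, whose curvature is that of $\ell$ plus an anti-self-dual form. The chain is
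\[
\Ach=\varpi_*\cL .
\]
The curvature of $\varpi_*\ell$ is central, so $\Ach$ has anti-self-dual $F$.

\begin{proposition}\label{Glue}
For large $L$ there is a center vortex $A'+a$ as described in Theorem \ref{Continuity}(iii).
\end{proposition}

\begin{proof}
On $0<\rho<L/2$ the chain is the sum of the $N$ line bundles $\tau^{j*}\cL$. Omitting the scalar term in \eqref{ell}, which they share, their Higgs fields are $G(z,t+jL)+pj/N$. Integers can be removed from these by the gauge transformations $e^{in\theta}$.

Let $A_\infty$ be the sum of the two Dirac monopoles with Higgs fields
\[
\frac1{2\rho}\qquad\text{and}\qquad\frac1N-\frac1{2\rho},
\]
and of the flat line bundles with Higgs fields $2/N,\dots,(N-1)/N$. The Dirac monopoles match the summands $j=0$ and $j=q$, since $pq\equiv1$. Now $G(z,t)=L^{-1}G_1(z/L,t/L)$ for a fixed function $G_1$. So on $\rho<L/2$ the regular parts of the functions $G(z,t+jL)$ have $k$th derivatives $O(L^{-1-k})$. A connection on a line bundle over a punctured three-ball is determined up to gauge by its curvature. It follows that
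\[
\Ach=A_\infty+b_1,\qquad|b_1|+|\nabla b_1|\leq C/L .
\]
The explicit formula of \cite{PS}, written in the eigenbundles of $\Phi$, gives for $\rho\geq1$
\[
\Amon=A_\infty+b_2,\qquad|b_2|+|\nabla b_2|\leq Ce^{-\rho/N}.
\]

Let $\rho_0=N\log L$, and let $\chi$ be a cut-off equal to one for $\rho\leq\rho_0$ and zero for $\rho\geq\rho_0+1$. Join $\Amon$ to $\Ach$ by $A_\infty+\chi b_2+(1-\chi)b_1$, and restore the scalar term. The result is a smooth connection $A'$ on $X$, of degree $p$ on the fibers and with uniformly bounded curvature. Its $F^+$ is $O(1/L)$ and is supported in $\rho_0\leq\rho\leq\rho_0+1$. Thus $\delta\leq CL^{-1}\log^2L$. By scaling, the action of $\Ach$ outside $\rho\leq\rho_0$ is $O(1/\rho_0)$, so the action of $A'$ tends to $8\pi^2/N$.

We check \eqref{Gap}. For $r\geq L$ we have $G=O(1/L)$. The holonomy around a $\theta$-circle of each off-diagonal summand of $\End\varpi_*\cL$ is then close to a non-trivial $N$th root of unity, which gives a bound independent of $L$. The trace-free diagonal sections are functions on $\wt T$ of mean zero, and for these the constant is $(2\pi/NL)^2$.

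Lemma \ref{Perturb} now provides an instanton $A'+a$ with the stated estimate. Its action tends to $8\pi^2/N$, so by Lemma \ref{Quantization} it equals $8\pi^2/N$ for large $L$.
\end{proof}

\subsection{Variation of the torus}
We identify nearby tori by linear maps close to the identity. For use in \S5 we also allow the base to be a large torus.

\begin{lemma}\label{Compact}
Let $\Lambda_n\to\Lambda$. Let $Y_n$ be either $\C$ or a sequence of flat tori with injectivity radius tending to infinity. Let $A_n$ be anti-self-dual $PU(N)$ connections on $Y_n\times\C/\Lambda_n$, with flux $p$ through the second factor and action $8\pi^2/N$. Then, after translations, a subsequence converges to a center vortex on $\C\times\C/\Lambda$.
\end{lemma}

\begin{proof}
If $\sup|F_n|\leq\varepsilon$, then \eqref{Massive} fails at a positive maximum of $\varphi$. So after translations we may assume that $|F_n|\geq\varepsilon$ at the origin. A bubble would carry action at least $8\pi^2$, which is more than is available. Hence a subsequence converges on all compact sets \cite[\S4.4]{DK}. The limit has flux $p$, is not flat, and has action at most $8\pi^2/N$. By Lemma \ref{Quantization} it is a center vortex.
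\end{proof}

\begin{proof}[Proof of Theorem \ref{Continuity}]
The set of lattices that carry a vortex is non-empty by Proposition \ref{Glue} and closed by Lemma \ref{Compact}. To see that it is open, rescale so that the injectivity radius exceeds one, and transport a vortex to a nearby torus by a linear map. By Lemma \ref{Decay}, $\delta$ tends to zero as the map tends to the identity, while \eqref{Gap} holds with fixed $L$ and $c_0$. Lemma \ref{Perturb} yields an instanton whose action is close to $8\pi^2/N$, and hence equal to it.

The space of lattices is connected, so every torus carries a vortex. Together with Proposition \ref{Unique} this proves (i). Part (ii) follows from Lemma \ref{Compact} and uniqueness. Part (iii) follows from Proposition \ref{Glue} and uniqueness, because local $H^1$ convergence of anti-self-dual connections implies smooth convergence modulo gauge.
\end{proof}

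\section{The far field}

Throughout this section $A$ is a normalized center vortex with center $0$, written near infinity in the gauge of Lemma \ref{Decay}. Fix $\mu$ with $3m/4<\mu<m$. Fix also $m'>m$, smaller than $2\mu$ and than every $|\xi|$ that exceeds $m$.

\subsection{The form of the leading term}

\begin{lemma}\label{Shape}
The expansion \eqref{Tail} holds for some constants $C_\xi$.
\end{lemma}

\begin{proof}
By Lemma \ref{Decay}, both $\nabla_B^*\nabla_BF$ and $d_BF$ are $O(e^{-2\mu r})$. Expand $F=\sum F^\xi(z)e_\xi$. The maximum principle, applied to the fiberwise norm as in \eqref{Massive}, shows that the sum of the terms with $|\xi|>m$ is $O(e^{-m'r})$. By elliptic estimates this also holds pointwise.

Let $|\xi|=m$, and choose the coordinates on $T$ so that $\xi=m\,dt$. The gauge of Lemma \ref{Decay} is unique up to scalars, so $F$ is rotation invariant by Proposition \ref{Unique}. Thus $f=F^\xi_{t\theta}$ is a decaying radial solution of
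\[
f''+r^{-1}f'-m^2f=O(e^{-2\mu r}).
\]
By variation of parameters $f=imC_\xi K_0(mr)+O(e^{-m'r})$ for some constant $C_\xi$, and this may be differentiated once. Up to $O(e^{-2\mu r})$, the Bianchi identity reads $imF^\xi_{x\theta}=\pa_xf$ and $imF^\xi_{y\theta}=\pa_yf$. The remaining components are given by anti-self-duality,
\begin{equation}\label{ASD}
F_{xy}=-F_{t\theta},\qquad F_{xt}=F_{y\theta},\qquad F_{yt}=-F_{x\theta}.
\end{equation}
This is \eqref{Tail}.
\end{proof}

\subsection{A family of Dirac operators on cylinders}
Fix $\xi$ with $|\xi|=m$. Its kernel contains a primitive vector of $\Lambda$, and \eqref{Amplitude} is compatible with dilations. So we may assume \eqref{Lattice}, with $\xi=m\,dt$ and $m=2\pi/NL$.

On $\wt X=\C\times\wt T$ consider $V=\varpi^*E\otimes\ell^{-1}$. Its full curvature is $F$, and its action is $8\pi^2$. For $r>R$ it is an $O(e^{-\mu r})$ perturbation of the flat bundle $\cH\otimes V_0$, where
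\[
V_0=\bigoplus_{j=0}^{N-1}\tau^{j*}\ell\otimes\ell^{-1}.
\]
The summand $j=0$ is trivial. The operator $-i\nabla_\theta$ of $V_0$ on a $\theta$-circle has simple spectrum $\frac1N\Z$.

The function $v=y+it$ fibers $\wt X$ over $\cC=\C/iNL\Z$. The fibers are cylinders with coordinates $(x,\theta)$, and they carry the twisted Dirac operators
\[
D_v=\nabla_x+i\nabla_\theta .
\]
By \eqref{ASD}, these commute with $\nabla_y+i\nabla_t$.

This makes the family holomorphic in the following sense. Over a small disc in $\cC$, trivialize $V$ in the $v$ direction, using the flat connection for $|x|>R$. Then $\nabla_{\bar v}=\pa_{\bar v}+b$, where $b$ and its derivatives are $O(e^{-\mu|x|})$. If the disc is small, iterating the Cauchy integral solves $\pa_{\bar v}\Psi=-b\Psi$ with $\Psi$ invertible and with $\Psi-1$ obeying the same bounds. The operator $\Psi^{-1}D_v\Psi$ commutes with $\pa_{\bar v}$, so its coefficients are holomorphic in $v$. It has the same limits as $D_v$ when $x\to\pm\infty$.

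For real $\kappa\notin\frac1N\Z$, the operator
\[
D_v:e^{\kappa x}H^1\to e^{\kappa x}L^2
\]
is conjugate to $D_v+\kappa:H^1\to L^2$ and is Fredholm. For large $|y|$ it is a small perturbation of the flat operator, hence invertible, so its index is zero. Let $Z_\kappa\subset\cC$ be the set where it is not invertible. Expanding solutions on the two ends in eigenfunctions of $-i\nabla_\theta$ shows that the kernel depends only on the component of $\R\setminus\frac1N\Z$ containing $\kappa$. The same is then true of $Z_\kappa$.

We count $Z_\kappa$ with the index theorem of Bismut--Cheeger \cite{BC} and Melrose--Piazza \cite{MP}. It applies to a family, over a closed base, of Dirac operators twisted by a bundle $V$ on even-dimensional spin manifolds with cylindrical ends. If the boundary family is invertible, it states that
\begin{equation}\label{Index}
\ch(\operatorname{Ind})=\int_{\mathrm{fiber}}\widehat A\,\ch(V)-\widehat\eta
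\end{equation}
in cohomology, where the form $\widehat\eta$ depends only on the data at the boundary.

\begin{proposition}\label{OnePoint}
The set $Z_\kappa$ consists of a single point $v_\kappa$, at which $D_v^{-1}$ has a simple pole. Moreover
\[
\operatorname{Re}v_\kappa=0,\qquad v_\kappa=v_{\kappa-1/N}+iqL .
\]
\end{proposition}

\begin{proof}
By analytic Fredholm theory $Z_\kappa$ is finite. Near each of its points the family reduces to a holomorphic square matrix, whose determinant vanishes to some positive order. The sum $n$ of these orders is the number of zeros of the canonical section of the determinant line bundle. Counted with signs, this number is unchanged by deformations through Fredholm families that stay invertible for large $|y|$.

First cut off $a$ for large $r$. Next add a scalar one-form $i\beta(x)\chi(y)\,dx$, where $\beta$ has compact support and $\chi$ passes from $0$ to $1$ on a bounded interval. On each cylinder this is a gauge transformation, and we choose $\int\beta$ to cancel the holonomy of $\cH$. Neither step changes $\int_{\wt X}\ch_2(V)$.

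The connection is now isomorphic to $V_0$ outside a compact set. We can therefore identify $y=Y$ with $y=-Y$ for large $Y$, and obtain a family over a closed torus. The constant $\kappa$ is absorbed by adding the flat term $-i\kappa\,d\theta$ to the connection. Apply \eqref{Index} to $V$ and to $V_0$ and subtract. The eta forms agree, $\widehat A=1$, and the family twisted by $V_0$ is invertible. Hence
\[
n=\Big|\int_{\wt X}\ch_2(V)\Big|=\frac1{8\pi^2}\int_{\wt X}|F|^2=1 .
\]
By Cramer's rule the pole is simple.

The rotation $z\mapsto-z$ preserves $A$ and carries $D_{-y+it}+\kappa$ to the adjoint of $D_{y+it}+\kappa$. So $Z_\kappa$ is symmetric under $y\mapsto-y$, and $\operatorname{Re}v_\kappa=0$.

Finally, by \eqref{ell}, $D_v$ is the corresponding operator for $\varpi^*E$ minus $pt/NL$. Thus $D_{v+iL}$ is conjugate to $D_v-p/N$. Also $D_v$ is conjugate to $D_v+1$ by $e^{i\theta}$. Since $pq\equiv1$, it follows that $D_{v+iqL}+\kappa$ is conjugate to $D_v+\kappa-1/N$.
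\end{proof}

\subsection{The transmission coefficient}
Fix $0<\kappa<\min(1/N,m/8)$ and write $v_\pm=v_{\pm\kappa}$. By Proposition \ref{OnePoint}, these points lie on $y=0$ and $v_+=v_-+iqL$. In particular they are distinct.

Let $\epsilon$ be a unit parallel section of the summand $j=0$ of $\cH\otimes V_0$, defined over $\{r>R\}$ minus the negative $y$-axis. Let $\omega$ be the counterclockwise holonomy of $\cH$, so that continuing $\epsilon$ across the cut from left to right gives $\omega\epsilon$. Let $\chi_-(x)$ be a cut-off supported in $x<-R$ and equal to one near $-\infty$.

For $v\neq v_+$ there is a unique solution of
\[
D_v\psi_v=0,\qquad\psi_v-\chi_-\epsilon\in e^{\kappa x}H^1 .
\]
Where $\epsilon$ is defined, the equation implies
\begin{equation}\label{Flux}
\pa_x\int\langle\psi_v,\epsilon\rangle\,d\theta=-\int\langle(a_x+ia_\theta)\psi_v,\epsilon\rangle\,d\theta .
\end{equation}
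The right side is integrable at $x=+\infty$, so we can define the {\bf transmission coefficient}
\[
g(v)=\lim_{x\to+\infty}\frac1{2\pi}\int\langle\psi_v,\epsilon\rangle\,d\theta .
\]

\begin{lemma}\label{Mobius}
We have $\omega=e^{-2\pi iq/N}$ and
\begin{equation}\label{g}
g(v)=\frac{1-e^{-m(v-v_-)}}{1-e^{-m(v-v_+)}} .
\end{equation}
Moreover, as $y\to+\infty$,
\begin{equation}\label{Born}
g(v)=1-\frac{I(v)}{2\pi}+o(e^{-my}),\qquad I(v)=\iint\langle(a_x+ia_\theta)\epsilon,\epsilon\rangle\,dx\,d\theta .
\end{equation}
\end{lemma}

\begin{proof}
For large $y$ the section $\epsilon$ is defined on the whole cylinder, and
\[
\psi_v-\epsilon=-D_v^{-1}(a_x+ia_\theta)\epsilon=O(e^{-(\mu-2\kappa)y})\quad\text{in }e^{\kappa x}L^2 .
\]
Integrating \eqref{Flux} over $\R$ gives \eqref{Born} with error $O(e^{-2(\mu-2\kappa)y})$, and $2(\mu-2\kappa)>m$. In particular $g\to1$ as $y\to+\infty$. The same argument, with $\epsilon$ continued across the cut, shows that $g\to\omega$ as $y\to-\infty$.

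The change of gauge $\Psi$ does not alter $g$. In that gauge $\psi_v$ is meromorphic in $v$, and \eqref{Flux} expresses $g$ as a bounded linear functional of $\psi_v$ that depends holomorphically on $v$. So $g$ is holomorphic apart from at most a simple pole at $v_+$. Having finite limits at both ends of $\cC$, it is a rational function of $e^{mv}$ of degree at most one.

At $v_-$ there is a nonzero solution $\psi\in e^{-\kappa x}H^1$. The only eigenvalue of $-i\nabla_\theta$ in $[-\kappa,\kappa]$ is $0$, and $2\kappa<\mu$. So expansion at $x=-\infty$ gives $\psi-c\chi_-\epsilon\in e^{\kappa x}H^1$ for some constant $c$. Since $v_-\neq v_+$, we have $\psi=c\psi_{v_-}$ and $c\neq0$. But $\psi$ decays at $+\infty$, so $g(v_-)=0$.

The zero, the pole and the limit at $y=+\infty$ determine \eqref{g}. Letting $y\to-\infty$ there gives $\omega=e^{m(v_--v_+)}=e^{-2\pi iq/N}$.
\end{proof}

Comparing the two expressions for $g$ now yields the amplitude.

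\begin{proof}[Proof of Theorem \ref{FarField}]
The expansion \eqref{Tail} is Lemma \ref{Shape}. The statement on holonomy follows from Lemmas \ref{Decay} and \ref{Mobius}. It remains to prove \eqref{Amplitude}.

Since $F=d_Ba+O(e^{-2\mu r})$ and total derivatives in $x$ and $\theta$ integrate to zero,
\[
\pa_tI=\iint\langle(F_{tx}+iF_{t\theta})\epsilon,\epsilon\rangle\,dx\,d\theta+o(e^{-my}).
\]
Insert \eqref{Tail}. Only the terms $\pm\xi$ survive the integration in $\theta$. The unitary sections $e_{\pm\xi}$ are parallel along the $\theta$-circles, so they preserve the summands of $V_0$. We may thus choose their phases so that $\langle e_{\pm\xi}\epsilon,\epsilon\rangle=e^{\pm imt}$. As $d\theta_{-\xi}=-d\theta$, the surviving part of the integrand is, by \eqref{ASD},
\[
(-\pa_y+i\pa_t)\Big[K_0(mr)\big(C_\xi e^{imt}-C_{-\xi}e^{-imt}\big)\Big].
\]
For $y>0$ we have $\int_\R K_0(m\sqrt{x^2+y^2})\,dx=\frac\pi me^{-my}$. The operator $-\pa_y+i\pa_t$ annihilates $e^{-my+imt}$ and multiplies $e^{-mv}$ by $2m$. Hence
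\[
\pa_tI=-4\pi^2C_{-\xi}\,e^{-mv}+o(e^{-my}).
\]
By \eqref{Born}, the coefficient of $e^{-imt}$ in the Fourier series of $g$ therefore has modulus
\[
\frac{2\pi}m|C_{-\xi}|\,e^{-my}+o(e^{-my}).
\]
By \eqref{g} and Proposition \ref{OnePoint}, the same coefficient has modulus
\[
|e^{mv_+}-e^{mv_-}|\,e^{-my}=2\sin\frac{\pi q}N\;e^{-my}.
\]
Since $\xi$ was an arbitrary shortest covector, \eqref{Amplitude} follows.
\end{proof}

\section{Fractional instantons on four-tori}

The numerical vortices of \cite{GAM, Montero} are minimizers of the action on twisted four-tori with two long sides. They were observed to stabilize as these sides grow. Lemma \ref{Compact} and the uniqueness in Theorem \ref{Continuity} prove this for the continuum solutions, and show that the limit does not depend on how the sides grow.

\begin{corollary}
Let $Y_n$ be flat two-tori whose injectivity radii tend to infinity. Let $A_n$ be anti-self-dual $PU(N)$ connections on $Y_n\times T$, with flux $p$ through $T$ and action $8\pi^2/N$. Then suitable translates of $A_n$ converge, without loss of action, to the center vortex of $T$, whose far field is given by Theorem \ref{FarField}.
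\end{corollary}

\end{document}
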